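\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bw}{\bigwedge}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
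\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Lyubeznik numbers for Pfaffian rings of non-generic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Lyubeznik numbers of rings defined by Pfaffians of skew-symmetric matrices whose entries need not be indeterminates. Over a regular or complete intersection local ring containing $\Q$ we give a closed formula, valid whenever the ideals of Pfaffians have the largest possible heights. Perlman's formula for the generic matrix is a special case. We also treat general matrices over an arbitrary complete local ring containing $\Q$, and matrices over a complete intersection that vanish along an arbitrary closed set. The main step is to find all differentials in the Lyubeznik spectral sequence of the generic Pfaffian ring.
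\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\fm)$ be a Noetherian local ring containing $\Q$, and let $\varphi$ be an $n\times n$ skew-symmetric matrix with entries in $\fm$. Write $P_s(\varphi)$ for the ideal of its $(2s+2)\times(2s+2)$ Pfaffians, which defines the locus where $\varphi$ has rank $\leq 2s$. We fix the notation
$$
n=2m+\epsilon\ \text{ with }\epsilon\in\{0,1\},\qquad d=\binom n2,\qquad c_s=\binom{n-2s}{2},\qquad 1\leq k<m.
$$
The height of $P_s(\varphi)$ is at most $c_s$ \cite{JP79}. This paper is about the Lyubeznik numbers of the Pfaffian ring
$$
R=A/P_k(\varphi).
$$
If the completion of $R$ is $B/\fa$ with $B=K[[y_1,\dots,y_\ell]]$, these numbers \cite[Section 4]{Lyu93} and their generating function are
$$
\lambda_{i,j}(R)=\dim_K\Ext^i_B\big(K,H^{\ell-j}_{\fa}(B)\big),\qquad L_R(q,w)=\sum_{i,j}\lambda_{i,j}(R)\cdot q^i\cdot w^j.
$$

When $\varphi$ is the matrix of $d$ indeterminates and $A$ is the polynomial ring localized at the origin, we write $R=R^k$. Perlman \cite[Theorem 1.2]{Per18} determined $L_{R^k}$. Our main theorem extends this to matrices over rings of any dimension, assuming only a condition on heights. For $1-\epsilon\leq t\leq m-k-1$ put $r_t=4t+1+2\epsilon$, and define integers $\mu^t_{i,j}\geq0$ in terms of Gaussian binomial coefficients by
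\begin{equation}\label{mu}
\sum_{i,j}\mu^t_{i,j}\, q^i w^j=\sum_{s=0}^{k-1}q^{s(2s+r_t+2)}\binom{m-t-1}{s}_{q^4}\cdot w^{k(2k-1)+2s(n-2k-2)+4(m-t-1)}\binom{m-s-t-2}{k-s-1}_{w^4}.
\end{equation}

\begin{theorem}\label{main}
Let $A$ be regular, or more generally a complete intersection, of dimension $N$, and put $e=d-N$. Suppose that $\hgt P_s(\varphi)=\min\{N,c_s\}$ for $0\leq s\leq k$. Then
$$
L_R(q,w)=(qw)^{\dim R}+\sum_{t=1-\epsilon}^{m-k-1}\ \sum_{\substack{i,j\\ i+r_t\geq e+2}}\mu^t_{i,j}\cdot\Big(q^{i-\min\{i,e\}}\,w^{j-\min\{i,e\}}+q^{i+r_t-e}\,w^{j+r_t-1-e}\Big).
$$
\end{theorem}

\noindent In particular the answer depends only on $n$, $k$ and $N$. The generic matrix has $e=0$, and the theorem then gives Perlman's formula (Remark \ref{recover}). The hypothesis also holds for matrices of general forms in any number of variables. For example, take $n=7$ and $k=2$. Only $t=0$ occurs, and (\ref{mu}) equals $w^{14}+(q^7+q^{11})w^{16}$. In $N=13$ variables we get
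$$
L_R(q,w)=q^3w^8+w^9+(q^2+q^6+q^{10})\cdot w^{10}.
$$
The term $w^9$ does not come from shifting the generic table by $e=8$, because $\lambda_{8,17}(R^2)=0$.

To follow Lyubeznik numbers through a specialization we keep track of the differentials in the spectral sequence $\Ext^i_B(K,H^p_\fa(B))\Rightarrow\Ext^{i+p}_B(K,B)$. We record them by a finite multiset of triples $(h;a,b)$ with $a<b\leq\infty$, the \emph{bars} of the ring (Section \ref{bars}). A bar with $b<\infty$ stands for a differential of rank one from position $(i,j)=(a-h,a)$ to position $(b-h+1,b)$. Thus
\begin{equation}\label{barsL}
L_R(q,w)=\sum_{\text{bars }(h;a,b)}\big(q^{a-h}w^a+q^{b-h+1}w^b\big),
\end{equation}
where the second term is omitted if $b=\infty$.

\begin{theorem}\label{generic}
The bars of $R^k$ are $(0;d-c_k,\infty)$, together with $\mu^t_{i,j}$ copies of $(j-i;\,j,\,j+r_t-1)$ for all $i,j$ and all $1-\epsilon\leq t\leq m-k-1$.
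\end{theorem}

With this information we can relax the hypotheses of Theorem \ref{main} on the ring and on the heights. Let $\fb\subseteq\fm$ be an ideal. We call $\varphi$ \emph{proper outside $V(\fb)$} if for all $0\leq s\leq k$ and all primes $\fp\supseteq P_s(\varphi)$ not containing $\fb$,
\begin{equation}\label{proper}
\lambda_{i,j}(A_\fp)=0\quad\text{for all $i<c_s$ and all $j$.}
\end{equation}
For a complete intersection, (\ref{proper}) says simply that $\hgt\fp\geq c_s$. For any complete $A$ and any $\fb$, a general matrix with entries in $\fb$ is proper outside $V(\fb)$ (Lemma \ref{general}). In the next statement, a triple is discarded unless its second entry is less than its third.

\begin{theorem}\label{special}
Let $A$ be complete, and let $\varphi$ be proper outside $V(\fb)$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\fb=\fm$. For each bar $(h;a,b)$ of $R^k$ and each bar $(h';a',b')$ of $A$, form the two triples
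\begin{equation}\label{tensor}
\big(h+h';\ a+a',\ \min\{a+b',a'+b\}\big),\qquad \big(h+h'-1;\ \max\{a+b',a'+b\},\ b+b'\big),
\end{equation}
and replace each resulting triple $(g;u,v)$ by $(g;\max\{u-d,g\},v-d)$. These are the bars of $R$.

\item Suppose that $A$ is a complete intersection of dimension $d-e$ and that $\fb$ contains the entries of $\varphi$. Then the bars of $R$ are
$$
\big(h+h';\ \max\{a-e,\,a'+h\},\ \min\{b-e,\,b'+h\}\big),
$$
where $(h;a,b)$ runs over the bars of $R^k$ and $(h';a',b')$ over the bars of $A/\fb$.

\item For any $A$ and $\fb$, and all $i\geq\dim A/\fb+2$, the number $\lambda_{i,j}(R)$ is the coefficient of $q^{i+d}w^{j+d}$ in $L_A\cdot L_{R^k}$.
\end{enumerate}
\end{theorem}

\noindent Part (a) places no condition on the singularities of $A$. For $k=1$, part (b) with $\fb=P_0(\varphi)$ covers every ideal of $4\times4$ Pfaffians of the expected height. For $k\geq2$ one might hope that the expected height of $P_k(\varphi)$ is again enough for (b). This is false: Example \ref{counter} shows that the conditions on the intermediate Pfaffians cannot be dropped. For such matrices part (c) still applies, but we do not determine the rows $i\leq\dim A/\fb+1$.

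We now compare with earlier work. For the generic matrix, Raicu--Weyman \cite{RW16} found the composition factors of local cohomology with Pfaffian support. Perlman found the indecomposable summands and the Lyubeznik numbers \cite{Per18}, in parallel with the determinantal case of L\H{o}rincz--Raicu \cite{LR20}, and more recently the weight filtration \cite{Per26}. Lyubeznik--Singh--Walther \cite{LSW16} used base change from the generic matrix to control the top local cohomology module of an arbitrary one. For isolated complex singularities the Lyubeznik numbers are read off from the cohomology of the link \cite{GS98}, so in that case Theorem \ref{main} is close to the Lefschetz theorems for degeneracy loci in \cite{Deb00,Zac21}. The spectral sequence is studied in general in \cite{RWZ21}, and bars are the usual normal form of a filtered complex \cite{Bar94}.

Our proof of Theorem \ref{generic} uses the Ext computations of \cite{RW16,Per17}, but not the main theorems of \cite{Per18}, and it treats even and odd $n$ together. It passes to the invariants of a Koszul complex, as L\H{o}rincz--Raicu \cite{LR22} do for the de Rham complex.\\

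\noindent\textbf{Organization.} Section \ref{prelim} defines bars and collects the representation theory that we need. Theorem \ref{generic} is proved in Section \ref{secgen}. Theorems \ref{special} and \ref{main} are proved in Section \ref{secspec}.

\section{Preliminaries}\label{prelim}

\subsection{Filtered complexes and the bars of a local ring}\label{bars}

Complexes are indexed homologically, and $[1]$ raises degrees by one. We write $\tau_{\geq j}X\subseteq X$ for the canonical truncation, and $\tau_{\leq j}X=X/\tau_{\geq j+1}X$.

Let $\K$ be a bounded complex of vector spaces with a finite decreasing filtration $F^\bullet$ by subcomplexes, whose graded pieces have finite-dimensional homology. We describe such filtrations by giving each vector of a basis a \emph{level}, with $F^j$ spanned by the vectors of level $\geq j$. For $a\leq b<\infty$, the \emph{elementary complex} of type $(h;a,b)$ has basis $x,\partial x$, where $x$ has degree $h$ and level $a$, and $\partial x$ has level $b$. For $b=\infty$ it has basis $x$ alone.

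Every $\K$ is a direct sum of elementary complexes \cite{Bar94}. Indeed, choose a basis of the boundaries adapted to both filtrations $F^\bullet\cap\partial\K$ and $\partial F^\bullet$. Lift each of its vectors to the highest possible level, and also extend it to an adapted basis of the cycles. The types with $a<b$ that occur are the \emph{bars} of $\K$. Put
$$
V_h(j)=H_h(\K/F^{j+1}\K).
$$
A bar $(h;a,b)$ contributes a line to $V_h(j)$ exactly for $a\leq j<b$, and the maps $V_h(j)\to V_h(j-1)$ identify these lines. So the bars are determined by the spaces $V_h(j)$ and the maps between them. In particular they are invariant under filtered quasi-isomorphism.

We filter tensor products by adding levels. The product of elementary complexes of types $(h;a,b)$ and $(h';a',b')$ is the sum of those of the types (\ref{tensor}). The first summand is generated by $x\otimes x'$. The second is present only if $b,b'<\infty$, and is generated by one of $\partial x\otimes x'$ and $x\otimes\partial x'$ of maximal level.

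For a sequence $\mathbf f$ of ring elements, let $\K(\mathbf f;X)$ be the complex of homomorphisms from the Koszul complex of $\mathbf f$ to $X$. Given a complete local ring $A=B/\fa$ with $B=K[[y_1,\dots,y_\ell]]$, let $\Omega_A$ be the \v Cech complex on generators of $\fa$, shifted so that
$$
\Omega_A\simeq\RG_\fa(B)[\ell],\qquad H_j(\Omega_A)=H^{\ell-j}_\fa(B).
$$
We fix $B$ and use it for all quotients of $A$ as well. The \emph{bars of $A$} are those of $\K(\mathbf y;\Omega_A)$, filtered by $F^j=\K(\mathbf y;\tau_{\geq j}\Omega_A)$. The associated spaces are
$$
V^A_h(j)=H_h\RHom_B(K,\tau_{\leq j}\Omega_A).
$$
Since $H_h(F^j/F^{j+1})$ has dimension $\lambda_{j-h,j}(A)$, formula (\ref{barsL}) holds. If $A$ is a complete intersection of dimension $N$, then $\Omega_A$ has homology only in degree $N$, and the only bar is $(0;N,\infty)$.

For the generic matrix we use the polynomial ring $S=\Q[x_1,\dots,x_d]$ on the entries above the diagonal, with $\fn=(x_1,\dots,x_d)$. Let $P_s\subseteq S$ be the Pfaffian ideals, let $I=P_k$, and let $C\simeq\RG_I(S)[d]$ be the shifted \v Cech complex. The bars of $R^k$ are those of $\K(\mathbf x;C)$. They do not change if $\Q$ is replaced by a larger field.

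Let $\D_B$ be the ring of $K$-linear differential operators on $B$. We use two results from \cite[Theorems 2.4 and 3.4]{Lyu93}. First, every $\D_B$-module $M$ satisfies
\begin{equation}\label{injdim}
\Ext^i_B(K,M)=0\quad\text{for } i>\dim\operatorname{Supp}M.
\end{equation}
Second, iterated local cohomology modules of $B$ have finitely many associated primes.

\subsection{Exterior powers and Ext computations}\label{reps}

Here and in Section \ref{secgen} we extend scalars to $\C$. Thus $S=\Sym(\bw^2W)$ with $\dim W=n$, and $\GL=\GL(W)$ acts. For a dominant weight $\nu\in\mathbb Z^n$ put
$$
\sigma(\nu)=\{\nu_a+1-a\mid 1\leq a\leq n\}.
$$
This set of $n$ integers determines $\nu$. By \cite[Proposition 2.3.9]{Wey03}, the exterior algebra $\Lambda=\bw^\bullet(\bw^2W)$ is the multiplicity-free sum of the $\bS_\nu W$ with $\nu=(a_1-1,\dots,a_r-1\mid a_1,\dots,a_r)$ in Frobenius notation, where $n>a_1>\dots>a_r>0$. For such $\nu$, the set $\sigma(\nu)$ consists of the $a_i$ and the negatives of the other elements of $\{0,\dots,n-1\}$. So the summands of $\Lambda$ correspond to the choices of signs in
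\begin{equation}\label{signs}
\sigma(\nu)=\{0,\pm1,\pm2,\dots,\pm(n-1)\}.
\end{equation}
If the negative elements add up to $-i$, then $\bS_\nu W$ lies in $\bw^{d-i}(\bw^2W)$.

Let $z=(z_1,\dots,z_m)$ be a partition with $z_1=\dots=z_{k+1}$. We write $J_z$ for the finitely generated equivariant $S$-module of Raicu--Weyman that is denoted $J_{z,k}$ in \cite{Per17}. It is generated in degree $|z|$. By \cite[Theorem F]{Per17} (see also \cite[Section 2.2]{Per18}), there are invariant ideals $I_1\supseteq I_2\supseteq\cdots$, cofinal with the powers of $I$, with the following properties. The module $S/I_u$ has an equivariant filtration whose factors are the $J_z$ with $z_1<u$, each occurring once. As representations,
\begin{equation}\label{degen}
\Ext^p_S(S/I_u,S)\cong\bigoplus_{z_1<u}\Ext^p_S(J_z,S).
\end{equation}
Finally, the maps $\Ext^p_S(S/I_u,S)\to\Ext^p_S(S/I_{u+1},S)$ are injective.

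Call a set of two consecutive integers a \emph{pair}. Let $z^{(2)}=(z_1,z_1,\dots,z_m,z_m)$, followed by $0$ if $n$ is odd, and put
$$
\Upsilon(z)=\{z^{(2)}_a+n-a\mid 2k<a\leq n\}.
$$
This set consists of $m-k$ disjoint pairs of integers $\geq\epsilon$, together with $0$ if $n$ is odd. Every set of this form comes from a unique $z$.

\begin{lemma}\label{ext}
The representation $\bS_\nu W^*$ occurs in $\Ext^\bullet_S(J_z,S)$ if and only if $\sigma(\nu)=\Theta\sqcup\Upsilon(z)$, where $\Theta$ is a union of $k$ disjoint pairs and $\max\Theta<\max\Upsilon(z)$. It then occurs once, in $\Ext^{d-j}_S(J_z,S)$ with
$$
j=\binom{2k}{2}+\#\{(\theta,\upsilon)\in\Theta\times\Upsilon(z)\mid\theta<\upsilon\}.
$$
\end{lemma}

\begin{proof}
Let $\mathbb G$ be the Grassmannian of rank $2k$ quotients of $W$, with tautological sub and quotient bundles $\mathcal R$ and $\mathcal Q$. By \cite[Lemma 3.1]{Per17},
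$$
\Ext^{d-j}_S(J_z,S)=\bigoplus_\alpha H^{j-\binom{2k}{2}}(\mathbb G,\bS_\alpha\mathcal Q\otimes\bS_\beta\mathcal R)^*.
$$
Here $\beta=(z^{(2)}_a+n-1)_{2k<a\leq n}$, and $\alpha\in\mathbb Z^{2k}$ runs over the dominant weights with $\alpha_{2a-1}=\alpha_{2a}$ for all $a$ and $\alpha_1\leq z_1+n-2k$. Hence $\Theta=\{\alpha_a+1-a\}$ runs over the unions of $k$ disjoint pairs with $\max\Theta\leq\max\Upsilon(z)+1$. By Bott's theorem \cite[Corollary 4.1.9]{Wey03}, a summand vanishes unless $\Theta$ and $\Upsilon(z)$ are disjoint, and otherwise it has the stated weight and degree. Disjointness forces $\max\Theta<\max\Upsilon(z)$.
\end{proof}

\section{The spectral sequence for Pfaffian rings of generic matrices}\label{secgen}

In this section we prove Theorem \ref{generic}, in three steps.
\begin{enumerate}
\item We replace $\K(\mathbf x;C)$ by a finite-dimensional filtered complex with an explicit basis.
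\item We show that its differential is triangular in two ways. This forces a matching of the basis vectors.
\item We show that a filtered change of basis turns the matched vectors into elementary summands.
\end{enumerate}

Write $[m]=\{1,\dots,m\}$. Call $(Y,T)$ \emph{admissible} if $Y$ and $T$ are disjoint subsets of $[m]$, $|Y|=m-k$, and the largest element of $[m]\setminus T$ lies in $Y$. With $U=[m]\setminus(Y\cup T)$, put
\begin{equation}\label{ij}
i(T)=\sum_{a\in T}(4a-3+2\epsilon),\qquad j(Y,T)=\binom{2k}{2}+2|T|(n-2k)+4\cdot\#\{(u,y)\in U\times Y\mid u<y\}.
\end{equation}
Write $T\preceq T'$ if $|T|\leq|T'|$ and, for each $l\leq|T|$, the $l$-th largest element of $T$ is at most the $l$-th largest element of $T'$.

\begin{lemma}\label{model}
The filtered complex $\K(\mathbf x;C)$ has the same bars as a filtered complex $(\HH,\delta)$ with a basis $v_{Y,T}$ indexed by the admissible $(Y,T)$, where $v_{Y,T}$ has level $j(Y,T)$ and degree $j(Y,T)-i(T)$. Moreover:
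\begin{enumerate}[label=(\alph*)]
\item There is a total order on the sets $Y$ such that, if $v_{Y',T'}$ occurs in $\delta v_{Y,T}$, then $Y'\leq Y$ and $T\preceq T'$.
\item For $Y\neq[m-k]$, the diagonal block $\delta_Y$ of $\delta$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The basis.} Define
$$
\HH=\bigoplus_z\big(\Lambda\otimes\Ext^\bullet_S(J_z,S)\big)^{\GL},
$$
where $\bw^{d-i}\otimes\Ext^{d-j}$ has degree $j-i$ and level $j$. It has one basis vector for each way of writing a set (\ref{signs}) as $\Theta\sqcup\Upsilon(z)$ as in Lemma \ref{ext}. Taking absolute values of the $m$ pairs involved gives a partition of $\{\epsilon,\dots,n-1\}$ into pairs. So up to sign they are $\Pi_a=\{2a-2+\epsilon,\,2a-1+\epsilon\}$ for $a\in[m]$.

Let $Y$ be the set of $a$ with $\Pi_a\subseteq\Upsilon(z)$, and let $T$ be the set of $a$ with $-\Pi_a\subseteq\Theta$. The condition $\max\Theta<\max\Upsilon(z)$ says that $(Y,T)$ is admissible, and the values of $i$ and $j$ are those in (\ref{ij}). The set $Y$ is equivalent to $z$, with $Y=[m-k]$ corresponding to $z=0$. The set $T$ is equivalent to the weight $\nu=\nu(T)$. Comparing the smallest elements of the sets $\sigma(\nu)$ shows that
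\begin{equation}\label{contain}
\nu(T')\subseteq\nu(T)\ \Longrightarrow\ T\preceq T'.
\end{equation}

\emph{Reduction to invariants.} By self-duality of the Koszul complex, $\K(\mathbf x;C)$ is $\Lambda\otimes\RG_I(S)$, where the Koszul differential is $\partial=\sum_a\iota_a\otimes x_a$ and $\iota_a$ denotes contraction. We claim that $\GL$ acts trivially on the Koszul homology of each $H^p_I(S)$. An element $\xi$ of the Lie algebra acts on $H^p_I(S)$ as a vector field $\sum\xi_{ab}\,x_a\,\partial/\partial x_b$. Its action on $\Lambda\otimes H^p_I(S)$ is the anticommutator of $\partial$ with $\sum\xi_{ab}\,(x_a\wedge-)\otimes\partial/\partial x_b$, which proves the claim.

Represent $\RG_I(S)$ by the direct limit of the duals of finite equivariant free resolutions of the $S/I_u$. Only finitely many $z$ contribute to $\HH$. So for $u\gg0$ the map $\Ext^p_S(S/I_u,S)\to H^p_I(S)$ is an isomorphism on the $\bS_\nu W^*$-isotypic part, for all $p$ and all $\bS_\nu W\subseteq\Lambda$. Fix such a $u$, and let $X$ be the dual of the resolution of $S/I_u$. By the claim, $(\Lambda\otimes X)^{\GL}$, filtered by the truncations of $X$, has the same bars as $\K(\mathbf x;C)$.

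\emph{The differential.} By the horseshoe lemma we may assume that $X$ has a filtration by equivariant complexes of $S$-modules, whose factors $X_z$ are the duals of free resolutions of the $J_z$. We call this the $z$-filtration. Each irreducible representation has finite multiplicity in $X$, so (\ref{degen}) shows that the spectral sequence of the $z$-filtration degenerates. Hence the $z$-filtration splits on $X$ viewed as a complex of representations: $X\cong\bigoplus_zX_z$.

Choose an equivariant contraction of each $X_z$ onto its homology, and take the direct sum. Write $\alpha$ for the inclusion of homology, $\pi$ for the projection, and $\eta$ for the homotopy. The perturbation lemma \cite{Cra04} gives a homotopy equivalence between $(\Lambda\otimes X)^{\GL}$ and $\HH$ with the differential
$$
\delta=\sum_{r\geq0}\pm\,\pi\,\partial\,(\eta\,\partial)^r\,\alpha .
$$
The sum is finite because $\partial$ lowers the exterior degree. The maps $\alpha,\pi,\eta,\partial$ respect the truncations of $X$, so the equivalence is filtered.

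The maps $\alpha,\pi,\eta$ do not affect the factor $\Lambda$. By Pieri's rule, $\partial$ sends $\bS_\nu W\otimes X$ into the sum of the $\bS_{\nu'}W\otimes X$ with $\nu'\subset\nu$. All four maps also respect the $z$-filtration. Together with (\ref{contain}), this proves (a).

The diagonal block $\delta_Y$ is given by the same formula applied to $X_z$. Its homology is therefore that of $(\Lambda\otimes X_z)^{\GL}$, namely $\Ext^\bullet_S(J_z,\C)^{\GL}$. If $z\neq0$, then $J_z$ is generated in positive degree. So $\Ext^\bullet_S(J_z,\C)$ lives in negative internal degrees and has no invariants. This proves (b).
\end{proof}

The only basis vector with $Y=[m-k]$ is the one with $T=[m]\setminus Y$, and we call it $o$. For any other $Y$, let $a_Y=\min([m]\setminus Y)$. Then $a_Y<\max Y$, so adding $a_Y$ to $T$ or removing it preserves admissibility. If $a_Y\notin T$, we call $v=v_{Y,T}$ a \emph{source} and put $v^+=v_{Y,T\cup\{a_Y\}}$. The basis of $\HH$ consists of $o$, the sources $v$, and the vectors $v^+$.

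\begin{lemma}\label{match}
Write $j(v)$ for the level of a basis vector $v$.
\begin{enumerate}[label=(\alph*)]
\item The vector $o$ has degree $0$ and level $d-c_k$. All other basis vectors have degree at least $4$.
\item If $v=v_{Y,T}$ is a source, then $\delta_Yv$ is a nonzero multiple of $v^+$.
\item If $v$ is a source and $v^+$ occurs in $\delta v'$ for a basis vector $v'$, then $j(v')\leq j(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $s=|T|$ and $r=k-s=|U|$. We have $i(T)=d-c_s-4\gamma$ with $\gamma\geq0$, and $\gamma=0$ exactly when $T$ consists of the $s$ largest elements of $[m]$. Every element of $U$ is less than $\max Y$, so the cardinality in (\ref{ij}) is $r+\gamma'$ with $\gamma'\geq0$. Using $d-c_s=s(2n-2s-1)$, we get $j(Y,T)=d-c_s+r(2r+3)+4\gamma'$. Hence
\begin{equation}\label{mod4}
\deg v_{Y,T}=r(2r+3)+4(\gamma+\gamma')\equiv k-|T|\pmod 4,
\end{equation}
and (a) follows.

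(b) For $a\notin Y$ let $\rho(a)=a-\#\{y\in Y\mid y<a\}$ be the position of $a$ in $[m]\setminus Y$. In (\ref{ij}), moving $a$ from $U$ to $T$ raises $i$ by $4a-3+2\epsilon$ and raises $j$ by
\begin{equation}\label{jump}
2(n-2k)-4\cdot\#\{y\in Y\mid y>a\}=2\epsilon+4\cdot\#\{y\in Y\mid y<a\}.
\end{equation}
So for fixed $Y$, the degree of $v_{Y,T}$ is a constant minus $\sum_{a\in T}(4\rho(a)-3)$.

Suppose that $v_{Y,T'}$ occurs in $\delta_Yv_{Y,T}$, for any admissible $T$. Then $T\preceq T'$, and the sum for $T'$ exceeds the sum for $T$ by $1$. The $|T|$ largest elements of $T'$ contribute a nonnegative multiple of $4$ to this excess. The remaining elements contribute distinct numbers from $1,5,9,\dots$. Therefore $a_Y\notin T$ and $T'=T\cup\{a_Y\}$. So $\delta_Y$ kills each $v^+$ and sends each source $v$ to a multiple of $v^+$. This multiple is nonzero because $\delta_Y$ is exact.

(c) Write $v=v_{Y,T}$ and $v'=v_{Y',T'}$. By Lemma \ref{model} we have $T'\preceq T\cup\{a_Y\}$. The degrees of $v'$ and $v^+$ differ by one, so $|T'|\neq|T|+1$ by (\ref{mod4}). Since $a_Y$ is the smallest element of $T\cup\{a_Y\}$, it follows that $T'\preceq T$, and so $i(T')\leq i(T)$. As $v$ and $v'$ have the same degree $j-i$, we get $j(v')\leq j(v)$.
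\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal P\subseteq\HH$ be the span of the sources, and define $\theta:\HH\to\mathcal P$ by
$$
\theta(v')=\sum_{\text{sources }v}(\text{coefficient of $v^+$ in $\delta v'$})\cdot v.
$$
This map preserves degrees and satisfies $\theta\delta=0$. It preserves the filtration by Lemma \ref{match}(c). Its restriction to $\mathcal P$ is triangular with nonzero diagonal, by Lemmas \ref{model}(a) and \ref{match}(b). The inverse $\psi$ of this restriction also preserves the filtration, because $\mathcal P$ is finite-dimensional.

Let $v$ be a source. Then $\psi v\in F^{j(v)}$. By the definition of $\psi$, and since $o$ is excluded by its degree, we have $\delta\psi v=v^++p$ with $p\in\mathcal P$. Applying $\theta$ gives $p=-\psi\theta(v^+)$, so $\delta\psi v\in F^{j(v^+)}$. The vectors $o$, $\psi v$ and $\delta\psi v$ form a basis of $\HH$. Counting dimensions shows that they define the filtration when given the levels $j(o)$, $j(v)$ and $j(v^+)$. Also $\delta o=0$ for degree reasons. Thus $\HH$ is the sum of the elementary complexes of types $(0;d-c_k,\infty)$ and $(\deg v;j(v),j(v^+))$.

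It remains to count sources. Fix $a_Y=t+1$ and $|T|=s$, where $0\leq t\leq m-k-1$ and $0\leq s\leq k-1$. By (\ref{jump}) we have $j(v^+)-j(v)=4t+2\epsilon=r_t-1$, so we obtain a bar exactly when $t\geq1-\epsilon$. The set $T$ is an arbitrary $s$-element subset of $\{t+2,\dots,m\}$, and
$$
\sum_Tq^{i(T)}=q^{s(2s+r_t+2)}\binom{m-t-1}{s}_{q^4}.
$$
Given $T$, we have $[t]\subseteq Y$ and $t+1\in U$, and the largest element of $[m]\setminus T$ lies in $Y$. Of the remaining $m-s-t-2$ elements, any $k-s-1$ may be put in $U$. Among the $(u,y)$ counted in (\ref{ij}), there are $m-s-t-1$ with $u=t+1$ or $y=\max Y$. The others are the inversions of the choice just made. Hence
$$
\sum_Yw^{j(Y,T)}=w^{\binom{2k}{2}+2s(n-2k)+4(m-s-t-1)}\binom{m-s-t-2}{k-s-1}_{w^4}.
$$
The product of these two expressions is the $s$-th term of (\ref{mu}).
\end{proof}

\begin{remark}\label{recover}
The proof shows that $L_{R^k}$ is the sum of $q^{i(T)}w^{j(Y,T)}$ over all admissible $(Y,T)$ if $n$ is odd, and over those with $1\in Y$ if $n$ is even. Grouping the terms by $s=|T|$ gives the formulas of \cite[Theorem 1.2]{Per18}.
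\end{remark}

\section{Lyubeznik numbers for Pfaffian rings of non-generic matrices}\label{secspec}

In this section $S$ is again defined over $\Q$, and $A=B/\fa$ is complete. Lift the entries of $\varphi$ to elements $\varphi_1,\dots,\varphi_d$ of $B$, and make $B$ an $S$-algebra by $x_a\mapsto\varphi_a$. We use the same letter for an ideal of $A$ and its preimage in $B$.

\subsection{Proper matrices}

We first check that general matrices are proper. Then we show that properness gives the vanishing of Tor that we need.

\begin{lemma}\label{general}
Let $g_1,\dots,g_r\in B$ lift generators of $\fb$, and let $\varphi_a=\sum_u\xi_{a,u}g_u$. Suppose that the vectors $\xi_1,\dots,\xi_d\in\Q^r$ are chosen one after another, each outside a suitable finite union of proper affine subspaces. Then $\varphi$ is proper outside $V(\fb)$.
\end{lemma}

\begin{proof}
Fix $s\leq k$ and $M=H^p_\fa(B)$; there are finitely many such choices. Put $B'=B[[x_1,\dots,x_d]]$, $M'=B'\otimes_BM=H^p_{\fa B'}(B')$, $f_a=x_a-\varphi_a$, and $\fc_l=P_sB'+(f_1,\dots,f_l)$. We arrange by induction on $l$ that $H^i_{\fc_l}(M')$ is $(\mathbf g)$-torsion for $i<c_s+l$.

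For $l=0$ these modules vanish, being flat base changes of $M\otimes_\Q H^i_{P_s}(S)=0$. Given $f_1,\dots,f_l$, choose $f_{l+1}$ outside the finitely many associated primes of $H^{c_s+l}_{\fc_l}(M')$ that do not contain $(\mathbf g)$. Each of these excludes at most a proper affine subspace of vectors $\xi_{l+1}$. The induction step then follows from the exact sequences
$$
0\longrightarrow H^1_{(f_{l+1})}H^{i-1}_{\fc_l}(M')\longrightarrow H^i_{\fc_{l+1}}(M')\longrightarrow H^0_{(f_{l+1})}H^i_{\fc_l}(M')\longrightarrow0.
$$

Finally, $B'=B[[f_1,\dots,f_d]]$ and $\fc_d=P_s(\varphi)B'+(f_1,\dots,f_d)$. So $H^{i+d}_{\fc_d}(M')$ is, as a $B$-module, a direct sum of copies of $H^i_{P_s(\varphi)}(M)$. The latter is therefore $\fb$-torsion for $i<c_s$. Hence the Bass numbers of $M$ at primes in $V(P_s(\varphi))\setminus V(\fb)$ vanish in degrees $i<c_s$, which is (\ref{proper}).
\end{proof}

The next argument is a variant of the acyclicity lemma of Peskine--Szpiro \cite{PS73}.

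\begin{lemma}\label{tor}
Let $\varphi$ be proper outside $V(\fb)$, and let $M$ and $H$ be homology modules of $\Omega_A$ and $C$ respectively. Then $\Tor^S_l(M,H)$ is $\fb$-torsion for all $l>0$.
\end{lemma}

\begin{proof}
Otherwise, take the largest $l>0$ for which this fails, and an associated prime $\fp\not\supseteq\fb$ of the $B$-module $\Tor_l^S(M,H)$. Then $\fp\supseteq\fa+P_k(\varphi)$, so $\varphi$ has rank $2s\leq2k$ over the residue field $\kappa$ of $\fp$. Since $B_\fp$ is regular,
\begin{equation}\label{rhom}
\RHom_{B_\fp}(\kappa,M_\fp\Lo_SH)\simeq\RHom_{B_\fp}(\kappa,M_\fp)\Lo_SH.
\end{equation}
By the choice of $l$ and $\fp$, the left side has nonzero homology in degree $l$.

Some $2s\times2s$ Pfaffian $\Delta\in S$ is nonzero in $\kappa$. The ring $S_\Delta$ is flat over the polynomial ring $S'$ on the $c_s$ entries of the corresponding Schur complement, and $IS_\Delta$ is extended from $S'$ (see \cite[Lemma 1.2]{JP79}). So $H_\Delta$ is extended from $S'$, and $\Tor^S_u(\kappa,H)=0$ for $u>c_s$. By (\ref{proper}), the homology of $\RHom_{B_\fp}(\kappa,M_\fp)$ consists of $\kappa$-vector spaces in degrees $\leq-c_s$. Hence the right side of (\ref{rhom}) has no homology in positive degrees, a contradiction.
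\end{proof}

\subsection{Specialization of bars}

Assume that $\varphi$ is proper outside $V(\fb)$. The Koszul resolution of the diagonal of $\operatorname{Spec}S$ shows that
$$
X=\K(\mathbf x-\varphi;\ \Omega_A\otimes_\Q C)\ \simeq\ \Omega_A\Lo_SC[-d]\ \simeq\ \Omega_R .
$$
The operators $\partial/\partial y_u+\sum_a(\partial\varphi_a/\partial y_u)\,\partial/\partial x_a$ commute with each other and with all $x_a-\varphi_a$. They make $X$ a complex of $\D_B$-modules. It is filtered by the complexes of $\D_B$-modules
$$
F^jX=\K\Big(\mathbf x-\varphi;\sum_{j'+j''= j+d}\tau_{\geq j'}\Omega_A\otimes_\Q\tau_{\geq j''}C\Big),
$$
and we put $G_j=X/F^{j+1}X$. The graded pieces are
$$
F^jX/F^{j+1}X\simeq\bigoplus_{j'+j''=j+d}\big(H_{j'}(\Omega_A)\Lo_SH_{j''}(C)\big)[j].
$$
Their homology lies in degrees $\geq j$, and by Lemma \ref{tor} it is $\fb$-torsion in degrees $>j$. Consequently
\begin{equation}\label{trunc}
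\tau_{\leq j}G_j\simeq\tau_{\leq j}\Omega_R,\qquad\text{and}\qquad H_l(G_j)\text{ is $\fb$-torsion for } l>j.
\end{equation}

Since each $\varphi_a$ lies in $(\mathbf y)$, the sequences $(\mathbf y,\mathbf x-\varphi)$ and $(\mathbf y,\mathbf x)$ differ by an invertible matrix over $B$. This gives an isomorphism of filtered complexes
\begin{equation}\label{kunneth}
\K(\mathbf y;X)\cong\K(\mathbf y;\Omega_A)\otimes_\Q\K(\mathbf x;C),
\end{equation}
where the left side is filtered by the $\K(\mathbf y;F^jX)$.

\begin{proof}[Proof of Theorem \ref{special}]
(a) The homology modules of $\tau_{\geq j+1}G_j$ are $\fm$-torsion $\D_B$-modules. By (\ref{injdim}), the complex $\K(\mathbf y;\tau_{\geq j+1}G_j)$ has homology only in degrees $>j$. The complex $\K(\mathbf y;\tau_{\leq j}G_j)$ has homology only in degrees $\leq j$. So (\ref{trunc}) and the long exact sequence give, compatibly with the maps that lower $j$,
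$$
V^R_h(j)\cong\begin{cases}H_h\,\K(\mathbf y;G_j)&\text{if } j\geq h,\\ 0&\text{if } j<h.\end{cases}
$$
By (\ref{kunneth}), $\K(\mathbf y;G_j)$ is the quotient of the tensor product by its part of level $>j+d$. The bars $(g;u,v)$ of the tensor product are the triples (\ref{tensor}). Each of them therefore contributes a line to $V^R_g(j)$ exactly when $u\leq j+d<v$ and $j\geq g$, as claimed.

(b) Now $\Omega_A$ has homology only in degree $d-e$, so
$$
G_j\simeq\Omega_A\Lo_S(\tau_{\leq j+e}C)[-d].
$$
By (\ref{trunc}), $\RG_\fb$ does not change $\tau_{\geq j+1}G_j$. Also $\RG_\fb\,\tau_{\leq j}G_j$ has homology only in degrees $\leq j$. Hence $\RG_\fb$ carries the truncation triangle of $G_j$ to that of $\RG_\fb G_j$, and
\begin{equation}\label{commute}
\RG_\fb\,\tau_{\leq j}\Omega_R\simeq\tau_{\leq j}\RG_\fb\,G_j.
\end{equation}
This is compatible with the maps that lower $j$, by the universal property of truncation.

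Let $E=H^d_\fn(S)\simeq\RG_\fn(S)[d]$. The homology modules of $\RG_\fn\,\tau_{\leq j+e}C$ are $\fn$-torsion modules over the Weyl algebra of $S$, and the maps that lower $j$ are linear over it. By Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT08}, each such module is functorially the tensor product of its socle with $E$. Since $E$ is injective, a bounded complex with such homology is the sum of its shifted homology modules in the derived category of $S$. For the same reason, a morphism between two such complexes is determined by its effect on homology. Applying $\RHom_S(\Q,-)$ identifies the socles, and we get
$$
\RG_\fn\,\tau_{\leq j+e}C\simeq\bigoplus_hV^{R^k}_h(j+e)\otimes_\Q\RG_\fn(S)[d+h],
$$
compatibly with the maps that lower $j$. Because $\fn B\subseteq\fb$, it follows that
$$
\RG_\fb\,G_j\simeq\bigoplus_hV_h^{R^k}(j+e)\otimes_\Q\Omega_{A/\fb}[h].
$$
Substitute this in (\ref{commute}) and apply $\RHom_B(K,-)$, which is unaffected by $\RG_\fb$. We obtain
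$$
V^R_g(j)\cong\bigoplus_{h+h'=g}V^{R^k}_h(j+e)\otimes_\Q V^{A/\fb}_{h'}(j-h),
$$
again compatibly with the maps. Bars $(h;a,b)$ of $R^k$ and $(h';a',b')$ of $A/\fb$ thus contribute a line exactly when $a\leq j+e<b$ and $a'\leq j-h<b'$, as claimed.

(c) Put $r=\dim A/\fb$ and $M_j=H_j(F^jX)=H_j(F^jX/F^{j+1}X)$. The kernel of $M_j\to H_j(X)$ is a quotient of $H_{j+1}(G_{j-1})$, and its cokernel is a submodule of $H_j(G_{j-1})$. So both are $\fb$-torsion $\D_B$-modules, as is the homology of $F^jX/F^{j+1}X$ in degrees $>j$. By (\ref{injdim}), $\Ext^i_B(K,-)$ vanishes on all these modules for $i>r$. For $i\geq r+2$ we conclude that
$$
\Ext^i_B(K,H_j(X))\cong\Ext^i_B(K,M_j)\cong H_{j-i}\,\K(\mathbf y;F^jX/F^{j+1}X).
$$
The left side has dimension $\lambda_{i,j}(R)$. By (\ref{kunneth}), the dimension of the right side is the sum of $\lambda_{i',j'}(A)\lambda_{i'',j''}(R^k)$ over $i'+i''=i+d$ and $j'+j''=j+d$.
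\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Completion changes neither heights of ideals nor Lyubeznik numbers, so we may assume that $A$ is complete. A prime $\fp\neq\fm$ containing $P_s(\varphi)$ has height at least $\min\{N,c_s\}$ and less than $N$, hence at least $c_s$. Thus $\varphi$ is proper outside $V(\fm)$.

The only bar of $A$ is $(0;N,\infty)$. By Theorems \ref{generic} and \ref{special}(a), the bars of $R$ are $(0;\max\{N-c_k,0\},\infty)=(0;\dim R,\infty)$, together with $\mu^t_{i,j}$ copies of
$$
\big(j-i;\ j-\min\{i,e\},\ j+r_t-1-e\big).
$$
Since $r_t\geq3$, this triple is kept exactly when $i+r_t\geq e+2$. The theorem now follows from (\ref{barsL}).
\end{proof}

\begin{example}
Let $A$ be a complete regular local ring of dimension $N$, and let $R$ be its quotient by a Gorenstein ideal of height three with five minimal generators. By \cite{BE77}, $R=A/P_1(\varphi)$ with $n=5$, and Theorem \ref{special}(b) applies with $\fb=P_0(\varphi)$. The bars of $R^1$ are $(0;7,\infty)$ and $(5;5,7)$. The first contributes only to $\lambda_{i,j}(R)$ with $j\geq N-3$. Every bar $(h';a',b')$ of $A/\fb$ has $a'\geq N-10$, because $\fb$ has ten generators. So the second bar yields the triples $(h'+5;\,a'+5,\,\min\{N-3,b'+5\})$, and
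$$
\lambda_{i,j}(R)=\lambda_{i,j-5}(A/\fb)\qquad\text{for all $i$ and all } j<\dim R.
$$
\end{example}

\begin{example}\label{counter}
Let $n=7$, $k=2$ and $A=\C[[y_1,\dots,y_9]]$. For $a<b$, let the $(a,b)$ entry of $\varphi$ be $0$ if $a+b<7$, and let it be $y_1$, $y_2$, $y_3$ if $a+b=7$, $8$, $9$ respectively. Put $y_4,\dots,y_9$ in the six remaining positions.

The Pfaffian omitting the index $7$ is $\pm y_1^3$. The one omitting $4$ is $\pm y_2^3$ modulo $y_1$, and the one omitting $1$ is $\pm y_3^3$ modulo $(y_1,y_2)$. Modulo $(y_1,y_2,y_3)$ the first two rows vanish, and so do all $6\times6$ Pfaffians. Thus $P_2(\varphi)$ has radical $(y_1,y_2,y_3)$, and $L_R=(qw)^6$.

Both $P_0(\varphi)=\fm$ and $P_2(\varphi)$ have the heights required in Theorem \ref{main}. However, the formula of that theorem gives $w^5+q^2w^6+(qw)^6$. So the hypothesis on $P_1(\varphi)$ cannot be omitted from Theorem \ref{main}, or from parts (a) and (b) of Theorem \ref{special}.
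\end{example}

\end{document}
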